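\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\Lcal}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}

\title{On invariant tree-decompositions of one-ended graphs:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The vertex degree of an end of a graph is the largest number of disjoint rays
in it. The end is undominated if each vertex can be cut off from it by deleting
finitely many other vertices. Carmesin, Lehner and M\"oller proved that if the
only end of a connected graph is undominated and has finite vertex degree $k$,
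then it is displayed by an automorphism-invariant tree-decomposition of
adhesion~$k$.

We give a short proof that uses nothing beyond Menger's theorem and K\"onig's
lemma. The central part of the original argument, which relies on ordinal
ranks, a finiteness theorem for minimal separators and Ramsey's theorem, is
replaced by one application of the pigeonhole principle. The same step shows
directly that the end of a one-ended quasi-transitive graph has infinite vertex
degree.
\end{abstract}

\section{Introduction}

A standard way to study the automorphisms of an infinite graph is to let them
act on a tree. For graphs with several ends, Dunwoody and Kr\"on \cite{DK}
obtain such a tree from the finite vertex cuts that separate ends from each
other; see also Carmesin, Hamann and Miraftab \cite{CHM}. A one-ended graph has
no cuts of this kind.

If invariance is not required, much is known. Halin \cite{Halin65} decomposed
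graphs without infinitely many disjoint rays along a sequence of finite
separators. Carmesin \cite{Carmesin} showed that the undominated ends of any
graph can be displayed by a tree-decomposition. Pitz \cite{Pitz} gave a short
proof of this, and Albrechtsen, Pitz and Schaut \cite{APS} studied linked
versions. These constructions involve choices that automorphisms need not
respect. Invariance was achieved by Carmesin, Lehner and M\"oller
\cite[Theorems~1.1 and~3.9]{CLM}.

\begin{thm}\label{main:intro}
Suppose that a connected graph $G$ has exactly one end, and that this end is
undominated and of finite vertex degree $k$. Then the end is displayed by an
$\Aut(G)$-invariant tree-decomposition all of whose adhesion sets have
size~$k$.
\end{thm}

The graph need not be locally finite or countable. Connectedness is left
implicit in \cite[Theorem~1.1]{CLM} and assumed in \cite[Theorem~3.9]{CLM}; it
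cannot be dropped, see Example~\ref{eg:connected}.

In this paper we give a short proof of Theorem~\ref{main:intro}. The main
difficulty is to separate a given set from the end by $k$ vertices that avoid
\emph{all} images of that set under automorphisms. In \cite{CLM}, which
contains the only earlier proof we know of, this is done as follows. A
finiteness theorem for minimal separators shows that each relevant separation
crosses only finitely many others. Ordinal ranks are then assigned to
separations and to vertices, and the two kinds of rank are compared by means of
the crossing lemma and Ramsey's theorem
\cite[Lemmas~2.1, 3.2, 3.3, 3.5 and~3.6]{CLM}.

We replace all of this by Lemma~\ref{lem:key}, whose idea is the following.
Surround a finite set $F$ by $k+1$ disjoint finite connected sets, each
separating $F$ from the end. A separator of size $k$ misses one of them. If it
also meets $F$, then its rayless side is trapped behind the set that it misses.
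So if a separator far out could be moved to meet $F$, its rayless side would be
mapped properly into itself, and iterating that map would produce a second end.

The remaining steps follow the plan of \cite{CLM}: a descending chain condition
(their Lemma~3.1), the uncrossing of minimal separations (their Lemma~3.7), and
the stacking of orbits into a tree (their Theorems~3.8 and~3.9). We prove them
here in the simpler forms that now suffice. No result of \cite{CLM} is assumed.

\vspace{.3cm}

{\bf Applications.}
Theorem~\ref{main:intro} is used in \cite{CLM} to prove a conjecture of Halin
\cite{Halin00} on countable automorphism groups. Our construction also yields
the nested set of separations needed there, see Theorem~\ref{thm:td}. Another
application in \cite{CLM}, attributed there to Hamann, extends a theorem of
Thomassen \cite{Thomassen} on locally finite graphs. It now follows from
Lemma~\ref{lem:key} without building a tree.

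\begin{thm}[{\cite[Theorem~5.1]{CLM}}]\label{thm:qt}
No quasi-transitive one-ended graph has an end of finite vertex degree.
\end{thm}

\vspace{.3cm}

Section~\ref{sec:prelim} fixes the notation. Theorem~\ref{main:intro} is proved
in Section~\ref{sec:nested} and Theorem~\ref{thm:qt} in Section~\ref{sec:qt}.
The appendix proves the one lemma of Halin that we need.

\section{Preliminaries}\label{sec:prelim}

Our terminology is that of \cite{Diestel}. We quote two results from Chapters~3
and~8 of that book. \emph{K\"onig's lemma} says that an infinite, connected,
locally finite graph contains a ray. \emph{Menger's theorem} says, for vertex
sets $X,Y$ in an arbitrary graph and $m\in\mathbb N$, that there are $m$
disjoint $X$--$Y$ paths unless some set of fewer than $m$ vertices meets all
$X$--$Y$ paths.

\subsection{Separations, rays and ends}

For a vertex set $X$, let $N(X)$ be the set of vertices outside $X$ with a
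neighbour in $X$, and let $N[X]=X\cup N(X)$. We call $X$ \emph{connected} or
\emph{rayless} if the subgraph it induces is. We often use that a connected set
which meets $X$ and misses $N(X)$ is contained in $X$.

A \emph{separation} of $G$ is a pair $(X,Y)$ of vertex sets with
$G=G[X]\cup G[Y]$; its \emph{order} is $|X\cap Y|$. Write $(X,Y)\le(X',Y')$ if
$X\se X'$ and $Y\supseteq Y'$. The two separations are \emph{nested} if $(X,Y)$
is comparable with $(X',Y')$ or with $(Y',X')$.

A graph $G$ is \emph{one-ended} if for every finite vertex set $S$ exactly one
component of $G-S$ contains a ray. We denote the vertex set of this component
by $C(S)$; it contains a tail of every ray. The end $\omega$ of $G$ \emph{lies
in} a set if that set contains a tail of every ray. The \emph{vertex degree} of
$\omega$ is the supremum of the sizes of families of disjoint rays.

We say that a set $S$ \emph{blocks} a set $X$ if every ray starting in $X$
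meets $S$. For finite $S$ this is equivalent to $X\cap C(S)=\emptyset$. A
vertex $v$ \emph{dominates} $\omega$ if $v\in C(S)$ for every finite $S$ with
$v\notin S$. Thus $\omega$ is \emph{undominated} if each vertex is blocked by a
finite set of other vertices.

\medskip
\emph{Except in Example~\ref{eg:connected} and Section~\ref{sec:qt}, $G$ is a
connected one-ended graph whose end $\omega$ is undominated and has finite
vertex degree $k\ge1$.}
\medskip

The next two lemmas are known. Connected separators as in the first are used,
for instance, by B\"urger and Kurkofka \cite{BK}.

\begin{lem}\label{lem:connected}
Every finite vertex set $X$ is blocked by a finite connected subset of $C(X)$.
\end{lem}

\begin{proof}
For each $x\in X$ choose a finite set $S_x\not\ni x$ blocking $x$. A ray
starting in $X$ has a last vertex $x$ in $X$. After $x$ it stays in $C(X)$ and
meets $S_x$. So the finite set $C(X)\cap\bigcup_{x\in X}S_x$ blocks $X$. Add
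finitely many paths in $C(X)$ to make it connected.
\end{proof}

The second lemma goes back to Halin \cite{Halin65}; see also
\cite[Section~4]{Kneip}. The usual deduction from Menger's theorem is given in
Appendix~\ref{app}.

\begin{lem}\label{lem:halin}
Every finite vertex set $X$ is blocked by a subset of $C(X)$ of size at
most~$k$.
\end{lem}

We describe separations by their rayless sides.

\begin{dfn}
A vertex set is \emph{wide} if $k$ disjoint rays start in it. A \emph{pocket}
is a wide, connected, rayless set $A$ with $|N(A)|\le k$.
\end{dfn}

Note that every finite set extends to a finite set that is wide and connected.

\begin{lem}\label{lem:pocket}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item Every finite vertex set is contained in a pocket.
\item If $A$ is a pocket, then $|N(A)|=k$, and every vertex of $N(A)$ starts a
ray that avoids $A$.
\item If a pocket $A$ meets and blocks a connected set $Y$, then $Y\se A$.
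\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that the given set $X$ is wide and connected. Let $S\se C(X)$
block $X$, with $|S|\le k$. The component of $G-S$ containing $X$ is not
$C(S)$, so it is a pocket.

(ii) Take $k$ disjoint rays starting in $A$. As $A$ is a rayless component of
$G-N(A)$, each of them has a last vertex in $A$. The tails following these
vertices start in $k$ distinct vertices of $N(A)$, and $N(A)$ has no others.

(iii) By (ii), no vertex of $N(A)$ is blocked by $A$. So $Y$ misses $N(A)$.
\end{proof}

\subsection{Automorphism groups}

We write $\Aut(G)$ for the automorphism group of $G$. It acts on vertex sets
and on separations, and it maps pockets to pockets. A family of sets or of
separations is \emph{$\Aut(G)$-invariant} if it is a union of orbits. A graph
is \emph{quasi-transitive} if its vertices fall into finitely many orbits.

\section{Invariant nested sets}\label{sec:nested}

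We first find arbitrarily large pockets whose distinct images are disjoint and
non-adjacent. The orbits of such pockets will be the levels of our tree.

\begin{lem}\label{lem:chain}
There is no infinite sequence $A_1\supsetneq A_2\supsetneq\cdots$ of pockets.
\end{lem}

\begin{proof}
Suppose there is one, and let $X=\bigcap_i A_i$. Each vertex of $N(X)$ lies in
$N(A_i)$ for all large $i$. Hence $|N(X)|\le k$, and some $A_i$ misses $N(X)$.
Since $A_i$ is connected and not contained in $X$, it follows that
$X=\emptyset$.

For each $i$ pick $v_i\in A_i$, and join $v_i$ to $v_{i+1}$ by a path in $A_i$.
As $X=\emptyset$, every vertex lies on only finitely many of these paths. Their
union is therefore infinite, connected and locally finite. By K\"onig's lemma
$A_1$ contains a ray, a contradiction.
\end{proof}

The following lemma is the new step.

\begin{lem}\label{lem:key}
Every finite vertex set $F$ is contained in a pocket $A$ such that $N(A)$
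misses $\varphi(F)$ for all $\varphi\in\Aut(G)$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:connected} repeatedly, each time to the union of $F$ with
the sets already chosen. This gives disjoint finite connected sets
$Z_0,\dots,Z_k$, each of which blocks $F$. Let $A$ be a pocket containing
$F\cup Z_0\cup\dots\cup Z_k$.

We claim that every pocket $B$ such that $N(B)$ contains a vertex $v\in F$ is a
proper subset of $A$. Since $|N(B)|=k$, some $Z_i$ misses $N(B)$. By
Lemma~\ref{lem:pocket}(ii) some ray from $v$ avoids $B$. This ray meets $Z_i$,
so $Z_i\not\se B$. Being connected, $Z_i$ therefore misses all of $N[B]$. So
the connected set $N[B]$ lies in the component of $G-Z_i$ that contains $v$,
which is not $C(Z_i)$. Thus $N[B]$ is blocked by $Z_i$, and hence by $A$. It
meets $A$ in $v$, so $N[B]\se A$ by Lemma~\ref{lem:pocket}(iii). As
$v\notin B$, the claim follows.

If $N(A)$ met $\varphi(F)$, the claim would apply to $B=\varphi^{-1}(A)$. Then
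$A\supsetneq\varphi^{-1}(A)\supsetneq\varphi^{-2}(A)\supsetneq\cdots$, contrary
to Lemma~\ref{lem:chain}.
\end{proof}

\begin{lem}\label{lem:uncross}
Every finite vertex set $F$ is contained in a pocket $A$ such that each
$\varphi\in\Aut(G)$ satisfies $\varphi(A)=A$ or
$\varphi(A)\cap N[A]=\emptyset$.
\end{lem}

\begin{proof}
We may assume that $F$ is wide and connected. Let $U$ be the union of all
images of $F$ under $\Aut(G)$. Call a set $X$ \emph{clean} if $X$ meets $U$ and
$N(X)$ does not. A clean set contains an image of $F$, so it is wide. By
Lemma~\ref{lem:key} there is a clean pocket, and by Lemma~\ref{lem:chain} there
is an inclusion-minimal one, $A$ say. All its images are minimal clean pockets
too, so we may assume that $F\se A$.

Let $B=\varphi(A)$ and $W=N(A)\cup N(B)$, and note that $W$ misses $U$. Each
component of $G-W$ is contained in $A$ or disjoint from $N[A]$, and likewise
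for $B$. We choose two such components $K$ and $L$.
\begin{itemize}
\item If $A\cap B\cap U\neq\emptyset$, let $K$ contain a vertex of this set and
let $L=C(W)$. There are $k$ disjoint rays starting in $A$, and they all enter
$L$ from outside.
\item Otherwise let $K$ contain a vertex of $B\cap U$, and let $L$ contain $F$.
There are $k$ disjoint rays starting in $L$, and they all leave $L$ because
$L\se A$.
\end{itemize}
In both cases $K$ is a clean subset of $B$, we have $|N(L)|\ge k$, and each of
$A$ and $B$ contains exactly one of $K$ and $L$.

A vertex of $N(K)\cap N(L)$ thus has a neighbour in $A$ and a neighbour outside
$N[A]$, so it lies in $N(A)$. For the same reason it lies in $N(B)$. Since also
$N(K)\cup N(L)\se W$, we obtain
\[
|N(K)|+|N(L)|\le|N(A)\cup N(B)|+|N(A)\cap N(B)|=2k.
\]
Hence $|N(K)|\le k$, so $K$ is a clean pocket, and $K=B$ by the minimality of
$B$. Thus $B$ is a component of $G-W$. It is therefore disjoint from $N[A]$ or
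contained in $A$, and in the latter case $B=A$ by the minimality of $A$.
\end{proof}

\begin{thm}\label{thm:tree}
There are distinct orbits $\Lcal_0,\Lcal_1,\dots$ of pockets, whose members
together cover $V(G)$, with the following properties.
\begin{enumerate}[label={\rm(\alph*)}]
\item Distinct $B,B'\in\Lcal_n$ satisfy $B'\cap N[B]=\emptyset$.
\item For each $B\in\Lcal_n$ there is a unique $B^+\in\Lcal_{n+1}$ with
$N[B]\se B^+$.
\item The edges $BB^+$ form a one-ended tree $T$ on $\bigcup_n\Lcal_n$, and
$\Aut(G)$ acts on $T$ by automorphisms.
\end{enumerate}
\end{thm}

We call $\Lcal_n$ the $n$th \emph{level}, $B^+$ the \emph{parent} of $B$, and
$B$ a \emph{child} of $B^+$.

\begin{proof}
Choose pockets $A_0,A_1,\dots$ as in Lemma~\ref{lem:uncross} with
$N(A_n)\se A_{n+1}$. The connected set $N[A_n]$ is blocked by its non-empty
subset $N(A_n)$, so $N[A_n]\se A_{n+1}$ by Lemma~\ref{lem:pocket}(iii). As $G$
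is connected, the $A_n$ cover $V(G)$. Let $\Lcal_n$ be the orbit of $A_n$. Then
(a) holds by the choice of $A_n$. It implies that the orbits are distinct,
since $A_n\subsetneq A_m$ for $n<m$. For (b), if $B=\varphi(A_n)$ take
$B^+=\varphi(A_{n+1})$; uniqueness follows from (a). In particular,
automorphisms map parents to parents.

Every node $B$ meets $A_m$ for all large $m$, and then by (a) its ancestor in
$\Lcal_m$ is $A_m$. So $T$ is connected. It has no cycle, as a node of lowest
level on a cycle would have two parents. A path in $T$ that steps from a node
to a child can only continue downwards, and so is finite. Hence every ray of
$T$ has the form $B,B^+,B^{++},\dots$ and shares a tail with $A_0,A_1,\dots$.
\end{proof}

Recall that a \emph{tree-decomposition} of $G$ assigns a \emph{part}
$P_t\se V(G)$ to each node $t$ of a tree $T$ so that
\begin{enumerate}[label=(T\arabic*)]
\item for each vertex $v$, the nodes $t$ with $v\in P_t$ form a non-empty
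subtree;
\item any two adjacent vertices lie in a common part.
\end{enumerate}
An edge $st$ of $T$ \emph{induces} the separation $(X_s,X_t)$, where $X_s$ and
$X_t$ are the unions of the parts in the components of $T-st$ containing $s$
and $t$, respectively. These separations are pairwise nested, and the sets
$X_s\cap X_t$ are the \emph{adhesion sets}. The decomposition is
\emph{$\Aut(G)$-invariant} if its set of induced separations is. A
decomposition with adhesion sets of bounded finite size \emph{displays}
$\omega$ if $T$ is one-ended and $\omega$ lies in $X_t$ whenever the end of $T$
lies on the side of $t$.

The next result contains Theorem~\ref{main:intro}.

\begin{thm}\label{thm:td}
Let $T$ be the tree from Theorem~\ref{thm:tree}. The parts
\[
P_B=N[B]\sm\bigcup\{D\mid D\text{ is a child of }B\}
\]
form a tree-decomposition of $G$ in which each edge $BB^+$ induces the
separation $(N[B],V(G)\sm B)$. This decomposition is $\Aut(G)$-invariant, its
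adhesion sets have size $k$, and it displays $\omega$.
\end{thm}

\begin{proof}
For a vertex $v$, let $B_v$ be the node of lowest level with $v\in B_v$. By (a)
and (b), the nodes containing $v$ are exactly $B_v$ and its ancestors. So if
$v\in B$, then $v\in P_B$ if and only if $B=B_v$. If $v\in N(B)$, then
$v\in P_B$; moreover $v$ lies in $B^+$ but in no node on the level of $B$, so
$B^+=B_v$. Thus the nodes whose parts contain $v$ are $B_v$ and some of its
children, which proves (T1). If $uv$ is an edge and the level of $B_u$ is at
most that of $B_v$, then $v$ lies in $N[B_u]$ but in no child of $B_u$. So
$u,v\in P_{B_u}$, which proves (T2).

Let $T_B$ be the component of $T-BB^+$ consisting of $B$ and its descendants.
We have $B_v\in T_B$ if and only if $v\in B$. Hence the vertices of $B$ occur
only in parts of $T_B$, while every other vertex occurs in a part outside
$T_B$. The parts of $T_B$ are subsets of $N[B]$, and $N(B)\se P_B$. So $BB^+$
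induces $(N[B],V(G)\sm B)$.

The set of these separations is invariant because $V(T)$ is; indeed
$\varphi(P_B)=P_{\varphi(B)}$ for all $\varphi\in\Aut(G)$. The adhesion sets
$N(B)$ have size $k$. Finally, the end of $T$ lies on the side of $B^+$, and
$\omega$ lies in $C(N(B))\se V(G)\sm B$.
\end{proof}

Each node $B$ is connected and wide, so the separations $(N[B],V(G)\sm B)$ are
\emph{$\omega$-relevant} in the sense of \cite[Definition~2.4]{CLM}. They form
an invariant nested set in equivariant bijection with the edges of $T$. Thus we
have also proved \cite[Theorem~3.8]{CLM}.

\begin{eg}\label{eg:connected}
This variant of \cite[Example~3.10]{CLM} shows that connectedness is needed in
Theorem~\ref{main:intro}. The canopy tree $Q$ has vertices $(n,i)$ for integers
$n,i\ge0$, with $(n,i)$ joined to $(n+1,\lfloor i/2\rfloor)$. Let $G$ consist
of $Q$ and uncountably many isolated vertices. Its only end is undominated and
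has vertex degree~$1$. Suppose that an invariant tree-decomposition displays
it.

Along a ray of the decomposition tree, the first sides of the induced
separations increase and cover $V(G)$. So for one of these separations $(X,Y)$,
the side $X$ meets $Q$ and contains infinitely many isolated vertices. One of
them, $u$ say, is not in $Y$. The end lies in $Y$, so the finite set
$S=X\cap Y\cap V(Q)$ is non-empty. For large $n$, an involution $\varphi$ that
swaps the finite subtrees below $(n,0)$ and $(n,1)$ and fixes everything else
satisfies $\varphi(S)\ne S$. The nested separations $(X,Y)$ and
$(\varphi(X),\varphi(Y))$ both have $u$ only in their first side and the end in
their second side, so they are comparable. As $\varphi$ is an involution, they
are equal. This contradicts $\varphi(S)\neq S$.
\end{eg}

\section{Ends of quasi-transitive graphs}\label{sec:qt}

We first delete the dominating vertices, as in \cite{CLM}. After that,
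Lemma~\ref{lem:key} finishes the proof.

\begin{proof}[Proof of Theorem~\ref{thm:qt}]
Suppose that $G$ is quasi-transitive and that its only end has finite vertex
degree $k$. Let $D$ be the set of dominating vertices. Any two of them are
joined by a path avoiding any given finite set of other vertices. If $D$ were
infinite, we could therefore grow $k+1$ disjoint rays by extending $k+1$ paths
in turn, each time from a vertex of $D$ to an unused vertex of $D$. So $D$ is
finite.

The graph $H=G[C(D)]$ is connected and one-ended, and its end is undominated
and has vertex degree $k$. It is preserved by $\Aut(G)$, so some finite set $F$
meets every orbit of $\Aut(H)$. Lemma~\ref{lem:key}, applied in $H$, gives a
pocket with empty neighbourhood. This contradicts Lemma~\ref{lem:pocket}(ii).
\end{proof}

\appendix
\section{Appendix}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:halin}]
Put $S_0=X$. Given $S_n$, write $C_n=C(S_n)$ and let $S_{n+1}$ be a subset of
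$C_n$ of least size that blocks $S_n$. It is finite by
Lemma~\ref{lem:connected}. As $C_{n+1}$ misses $S_n$, we have
$C_{n+1}\se C_n$. We show that $|S_1|\le k$.

Let $n\ge1$ and $H_n=G[S_n\cup C_n]$. A ray starting in $S_{n-1}$ meets $S_n$.
From its last vertex in $S_n$ onwards it runs in $H_n$ and meets $S_{n+1}$. So
any set $Y\se V(H_n)$ that meets all $S_n$--$S_{n+1}$ paths in $H_n$ blocks
$S_{n-1}$. Since $Y\se C_{n-1}$, the choice of $S_n$ gives $|Y|\ge|S_n|$. By
Menger's theorem, $H_n$ contains disjoint $S_n$--$S_{n+1}$ paths, one from each
vertex of $S_n$.

These paths start outside $S_{n+1}\cup C_{n+1}$ and stop on reaching $S_{n+1}$.
So they are non-trivial and, apart from their first vertices, lie in
$C_n\sm C_{n+1}$. The sets $C_n\sm C_{n+1}$ for $n\ge1$ are disjoint from each
other and from $S_1$. Starting in $S_1$ and concatenating the paths for
$n=1,2,\dots$ therefore gives $|S_1|$ disjoint rays. Hence $|S_1|\le k$.
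\end{proof}

\begin{thebibliography}{99}

\bibitem{APS}
S.~Albrechtsen, M.~Pitz and R.~Schaut.
Displaying prescribed sets of ends by linked tree-decompositions.
arXiv:2512.13457.

\bibitem{BK}
C.~B\"urger and J.~Kurkofka.
Duality theorems for stars and combs I and II.
arXiv:2004.00594 and arXiv:2004.00593.

\bibitem{Carmesin}
J.~Carmesin.
All graphs have tree-decompositions displaying their topological ends.
\emph{Combinatorica}, 39:545--596, 2019.

\bibitem{CHM}
J.~Carmesin, M.~Hamann and B.~Miraftab.
Canonical trees of tree-decompositions.
arXiv:2002.12030.

\bibitem{CLM}
J.~Carmesin, F.~Lehner and R.~G.~M\"oller.
On tree-decompositions of one-ended graphs.
\emph{Math. Nachr.}, 292:524--539, 2019.
Statements are numbered as in arXiv:1706.08330.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}. Springer, 5th edition, 2017.

\bibitem{DK}
M.~J.~Dunwoody and B.~Kr\"on.
Vertex cuts.
\emph{J. Graph Theory}, 80:136--171, 2015.

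\bibitem{Halin65}
R.~Halin.
\"Uber die Maximalzahl fremder unendlicher Wege in Graphen.
\emph{Math. Nachr.}, 30:63--85, 1965.

\bibitem{Halin00}
R.~Halin.
A note on graphs with countable automorphism group.
\emph{Abh. Math. Sem. Univ. Hamburg}, 70:259--264, 2000.

\bibitem{Kneip}
J.~L.~Kneip.
Ends as tangles.
arXiv:1909.12628.

\bibitem{Pitz}
M.~Pitz.
Constructing tree-decompositions that display all topological ends.
\emph{Combinatorica}, 42:763--769, 2022.

\bibitem{Thomassen}
C.~Thomassen.
The Hadwiger number of infinite vertex-transitive graphs.
\emph{Combinatorica}, 12:481--491, 1992.

\end{thebibliography}
\end{document}
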